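\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Up}{\Upsilon}
\newcommand{\tp}{\otimes}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
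\newcommand{\gr}{\mathrm{gr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Proper super-symmetric pairs and their K-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the spherical subalgebra attached to a decorated Dynkin diagram and a vector of mixture parameters is proper, for every basic Lie superalgebra, including the exceptional ones, and every Borel subalgebra. Apart from two degenerate diagrams, each proper subalgebra is the fixed point algebra of an automorphism, has a flat quantization to a coideal subalgebra, and has a K-matrix solving the reflection equation.
\end{abstract}

\tableofcontents

\section{Introduction}

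This paper takes up the theory of super-symmetric pairs developed by Algethami, Mudrov and Stukopin \cite{AMS1,AMS2} as a graded version of the theory of Letzter and Kolb \cite{Let,K}. Such a pair consists of a Lie superalgebra $\g$ and a subalgebra $\fk$ encoded by a Dynkin diagram with black and white nodes and an involution $\tau$ of the white nodes. Each white node $\al$ contributes a generator $e_\al+c_\al f_{\tilde\al}$, where $c_\al\ne0$ is a mixture parameter. These generators may produce all of $[\g,\g]$. The main theorem of \cite{AMS2} says that they do not, provided that $\g$ is general linear or ortho-symplectic, the diagram obeys four selection rules, and $c_\al=c_{\tau(\al)}$.

That theorem gives a sufficient condition on the parameters. It does not determine the size of $\fk$, and it does not cover the exceptional superalgebras. It is also a step towards a stronger expectation, stated in the introduction of \cite{AMS1}: every graded Satake diagram should be associated with a solution of a reflection equation.

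We settle these questions for all basic Lie superalgebras and all Borel subalgebras. Each white node carries a number $\chi_\al$, which is $c_\al/c_{\tau(\al)}$ if $\tau(\al)\ne\al$ and a sign otherwise. The subalgebra $\fk$ is proper if and only if, for each white $\al$, either $\chi_\al=1$ or $\al+\tilde\al$ is a root strongly orthogonal to the black roots. Exactly four diagrams deviate from this rule. Two are the degenerate diagrams of $\gl(1|1)$ and $\gl(2|2)$ described in \cite{AMS2}, which we set aside. The other two belong to $G(3)$ and $F(4)$; they pass the test and yet give $\fk=\g$. For proper $\fk$ we prove an Iwasawa decomposition, identify $\fk$ with the fixed points of an automorphism, quantize it flatly, and construct a universal solution of a twisted reflection equation. In the matrix case this yields an even invertible K-matrix whose classical limit has stabilizer exactly $\fk$. The precise statements are Theorem \ref{main} and Corollary \ref{matrixK}. As in the main theorem of \cite{AMS2}, the mixed generators carry no Cartan terms. Our K-matrices are given by a recursion, and we do not compare them with the closed formulas conjectured in \cite{AMS1}.

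Several cases were known. For Lie algebras the criterion is due to Regelskis and Vlaar \cite{RV}, and universal K-matrices were constructed in \cite{BW,BK,AV}. Sherman \cite{Sh} studied the Iwasawa decomposition for involutions of Lie superalgebras. Kolb and Yakimov \cite{KY1} treated flatness and K-matrices for Nichols algebras of diagonal type in the absence of black nodes. Shen \cite{Shen} treated type AIII. Shen and Wang \cite{SW} obtained a quantum Iwasawa decomposition and a quasi K-matrix for a class of diagrams of basic type, with restrictions on the parity of the black nodes. Explicit K-matrices are available for some of the diagrams in one polarization \cite{AMS1}, for the twisted equation of general linear type \cite{AM}, and for ortho-symplectic algebras of small dimension \cite{RS}. The sequel \cite{MS} of \cite{AMS2} proves classical non-triviality for affine diagrams, which we do not consider.

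Our method is to solve the quantum problem first and then pass to the limit. The recursion for the intertwiner is that of Bao--Wang \cite{BW} and Balagovi\'c--Kolb \cite{BK}, in a form free of the bar involution, as in \cite{AV,WZ}. The twisted reflection equation follows Appel and Vlaar \cite{AV}. Locating obstructions in the weights of the defining relations, and using subalgebras polynomial in the Cartan generators, are ideas from \cite{Let,KY1,KY2}. The additional work here is to replace braid group operators by a direct construction valid for odd black nodes, and to determine all obstructions.

Section \ref{Sec_cl} formulates the criterion and proves its necessity. Section \ref{Sec_q} constructs the intertwiner. Section \ref{Sec_main} derives sufficiency, flatness and the reflection equation.

\section{Classical pairs and admissible data}
\label{Sec_cl}

In this section we find the conditions without which $\fk$ cannot be proper. Commutators, tensor products and Sweedler notation are graded throughout the paper.

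\subsection{Basic Lie superalgebras}

Let $\g$ be $\gl(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $G(3)$, $F(4)$ or a simple Lie algebra, with non-empty connected Dynkin diagram. Fix any triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$, with roots $\Rm$, simple roots $\Pi$ and generators satisfying $[e_\al,f_\al]=h_\al$. Here $h_\mu$ is dual to $\mu\in\h^*$ under a non-degenerate even invariant form. The parity of $\mu\in\Z\Pi$ is denoted by $|\mu|$. Every non-zero ideal of $\g$ meets $\h$, the root spaces are one-dimensional, and
\begin{equation}\label{roots}
[\g_\mu,\g_\nu]=\g_{\mu+\nu}\quad\text{if }\mu,\nu,\mu+\nu\in\Rm,
\end{equation}
see \cite{Kac}. From the Serre presentation we need only the weights of the relations.

\begin{thm}[Zhang, {\cite[\S3.2]{Zh}}]\label{serre}
The algebra $\n_+$ is presented on the generators $e_\al$ by relations whose weights are of the following kinds, where the $\al_i$ are distinct simple roots:
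\begin{itemize}
\item[a)] weights whose non-zero coordinates in $\Pi$ are, up to order, $(2)$, $(k,1)$, $(1,1,1)$, $(3,2,1)$, $(4,3,1)$ or $(5,3,2,1)$;
\item[b)] $\al_1+2\al_2+\al_3$, with $\al_2$ odd isotropic;
\item[c)] $\al_1+2\al_2+3\al_3+\al_4$, where the four nodes form a chain in this order;
\item[d)] $2\al_1+2\al_2+\al_3$, for $G(3)$ with the basis $(\al_i)=(\dt,\ \ve_1-\dt,\ \ve_2-\ve_1)$;
\item[e)] $\al_1+2\al_2+2\al_3+\al_4$, for $F(4)$ with $(\al_i)=(\dt,\ \frac12(\ve_1-\ve_2-\ve_3-\dt),\ \ve_3,\ \ve_2-\ve_3)$.
\end{itemize}
The same holds for $\n_-$ with the opposite weights.
\end{thm}

\subsection{Spherical data and the automorphism $\vt$}

Choose a subset $\Pi_\fl\subsetneq\Pi$ of black nodes and call the nodes of $\bar\Pi_\fl=\Pi\setminus\Pi_\fl$ white. Let $\fl$ be generated by $e_\gm,f_\gm$, $\gm\in\Pi_\fl$. The \emph{degree} of $\mu\in\Z\Pi$ is the sum of its white coordinates. This grades $\g=\m_-\oplus(\fl+\h)\oplus\m_+$, where $\m_\pm=\bigoplus_{d>0}\m_{\pm d}$ is generated by $\m_{\pm1}$.

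For white $\al$, let $V_\al^\pm$ be the sum of the root spaces with roots in $\pm\al+\Z\Pi_\fl$. These two $(\fl+\h)$-modules are dual to each other and generated by $e_\al$ and $f_\al$, so they are irreducible. Given a permutation $\tau$ of $\bar\Pi_\fl$, let $\tilde\al$ be the highest weight of $V^+_{\tau(\al)}$. Following \cite[\S2.2]{AMS2}, we call $(\g,\fl,\tau)$ a \emph{super-symmetric triple} if
$$
\theta(\gm)=\gm\quad(\gm\in\Pi_\fl),\qquad \theta(\al)=-\tilde\al\quad(\al\in\bar\Pi_\fl)
$$
defines a parity preserving involutive isometry of $\Z\Pi$. Then $\tau^2=\id$. Extend $\theta$ to an involutive isometry of $\h^*\simeq\h$. This step is needed only for $\gl(m|n)$. For $m\ne n$ it is a choice of sign on the supertrace, and for $m=n$ the isometric extension exists by Witt's theorem and is unique.

Write $\h=\h^\theta\oplus\fa$ for the eigenspace decomposition, and put
$$
\fk_0=\fl+\h^\theta,\qquad \hat\al=\al+\tilde\al=\al-\theta(\al),\qquad \Gamma=\sum_{\al\in\bar\Pi_\fl}\Z_{\geqslant0}\,\hat\al .
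$$
The weight $\hat\al$ is even, has degree $2$, and depends only on the $\tau$-orbit of $\al$. In particular, $\al-\tau(\al)$ is fixed by $\theta$. The set $\Gamma$ is orthogonal to all $\theta$-fixed weights.

For a vector $\vec c=(c_\al)$ of non-zero numbers, let $\fk$ be generated by $\fk_0$ and the elements $e_\al+c_\al f_{\tilde\al}$, $\al\in\bar\Pi_\fl$. The subalgebra of \cite{AMS2} is $\fk\cap[\g,\g]$, which can differ from $\fk$ only for general linear $\g$, by one Cartan generator. We call $\fk$ \emph{proper} if it does not contain $[\g,\g]$.

\begin{lemma}
There is a unique automorphism $\vt$ of $\g$ that is identical on $\fk_0$, equals $-1$ on $\fa$, and sends $e_\al$ to $c_\al f_{\tilde\al}$ for all white $\al$.
\end{lemma}
\begin{proof}
For black $\gm$ we have $[f_\gm,f_{\tilde\al}]=[e_\gm,e_{\tilde\al}]=0$. For distinct white $\al,\bt$, the weight $\tilde\bt-\tilde\al$ is not a root. Hence the Chevalley relations are preserved if $f_\al$ is sent to a suitable multiple of $e_{\tilde\al}$, and this multiple is unique. The images generate $\g$, by irreducibility of $V^\pm_\al$. Since every non-zero ideal meets $\h$, the assignment descends to an automorphism of $\g$.
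\end{proof}

The automorphism $\vt$ preserves the form and takes $V_\al^\pm$ to $V_{\tau(\al)}^\mp$. Its square is identical on $\fl+\h$, so it acts on $V_\al^\pm$ by a scalar $\chi_\al^{\pm1}$. We have $\chi_\al\chi_{\tau(\al)}=1$ and
\begin{equation}\label{chi}
(\vt x,y)=\chi_\al\,(x,\vt y),\qquad x\in V_\al^+,\quad y\in V^+_{\tau(\al)}.
\end{equation}
If $\tau(\al)=\al$, then $\chi_\al$ is $1$ or $-1$ according to whether the $\fk_0$-invariant form on $V_\al^+$ is supersymmetric or super-skew. If $\tau(\al)\ne\al$, then $\chi_\al$ is a constant multiple of $c_\al/c_{\tau(\al)}$. We normalize the vectors $f_{\tilde\al}$ so that $\chi_\al=c_\al/c_{\tau(\al)}$ in this case.

The algebra $\fk$ contains $x+\vt x$ for all $x\in\m_1$. Let $\gr\fk$ be the span of the lowest degree components of elements of $\fk$. It is a subalgebra of the same dimension as $\fk$, and it contains $\fk_0+\m_-$. Therefore
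\begin{equation}\label{sum}
\g=\fk+\fa+\m_+ .
\end{equation}

\subsection{The selection rule}

\begin{definition}\label{adm}
A white node $\al$ is free if $\hat\al\in\Rm$ and $\hat\al\pm\gm\notin\Rm$ for all $\gm\in\Pi_\fl$. The datum $(\Pi_\fl,\tau,\vec c)$ is admissible if
\begin{itemize}
\item[i)] $\chi_\al=1$ for every white node that is not free;
\item[ii)] it is neither of the following two diagrams with $\tau=\id$: the basis d) of $G(3)$ with $\Pi_\fl=\{\al_3\}$, and the basis e) of $F(4)$ with $\Pi_\fl=\{\al_1,\al_4\}$.
\end{itemize}
\end{definition}

We call two diagrams \emph{degenerate}: the single white node of $\gl(1|1)$, and the diagram of $\gl(2|2)$ with a white odd node between two black even nodes. Their subalgebras are proper and are described in \cite[\S3.1.2, \S4.2]{AMS2}.

\begin{propn}\label{nec1}
If the diagram is not degenerate and condition i) fails, then $\fk\supset[\g,\g]$.
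\end{propn}
\begin{proof}
Let $\al$ be a non-free node with $\chi_\al\ne1$. Take $x\in V_\al^+$ and $y\in V^+_{\tau(\al)}$. Pairing $[x,\vt y]+[\vt x,y]$ with $\fa$ and using (\ref{chi}), we get
$$
[x+\vt x,y+\vt y]\equiv[x,y]+\vt[x,y]+\tfrac12(1-\chi_\al)(x,\vt y)\,h_{\hat\al}\pmod{\fk_0}.
$$
The functional $x\tp y\mapsto(x,\vt y)$ is non-zero, $\fl$-invariant, and supported in weight $\hat\al$. Suppose that it factors through $[V_\al^+,V^+_{\tau(\al)}]$, which is the sum of the root spaces with roots in $\hat\al+\Z\Pi_\fl$. Then $\hat\al$ is a root and $\g_{\hat\al}$ is not in the image of $\fl$, so $\al$ is free by (\ref{roots}). Hence the functional is non-zero on the kernel of the bracket, and $h_{\hat\al}\in\fk$.

Suppose that $\hat\al$ is orthogonal to all roots. Then $\g=\gl(n|n)$ and $\hat\al$ is a multiple of the supertrace. As $\hat\al$ is a sum of two positive roots, $n\leqslant2$. The case $n=1$ is degenerate. For $n=2$, either $\hat\al=\al_1+2\al_2+\al_3$, which gives the other degenerate diagram, or $\hat\al=\al_1+\al_3$. In the last case all nodes are white, $\theta(\al_1)=-\al_3$ and $\theta(\al_2)=-\al_2$. This contradicts $(\al_1,\al_2)=-(\al_3,\al_2)\ne0$.

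So $(\hat\al,\bt)=(\hat\al,\tau(\bt))\ne0$ for some white $\bt$. Acting by $h_{\hat\al}$, we see that the set $J$ of white $\bt$ with $V^\pm_\bt,V^\pm_{\tau(\bt)}\subset\fk$ is non-empty. Suppose that $J\ne\bar\Pi_\fl$, and take a shortest path from a node $\bt\in J$ to a white node $\mu\notin J$. Its interior is black and the sum of its nodes is a root. Thus $[V_\bt^\pm,V_\mu^\pm]\ne0$. These spaces lie in $\fk$, because $V_\bt^\pm$ commutes with $V^\mp_{\tau(\mu)}$. By (\ref{roots}) and irreducibility,
$V_\mu^\pm=[V_\bt^\mp,[V_\bt^\pm,V_\mu^\pm]]\subset\fk$.
This gives $\mu\in J$, a contradiction.
\end{proof}

\begin{propn}\label{nec2}
For the two diagrams in ii), $\fk=\g$ for every $\vec c$.
\end{propn}
\begin{proof}
Let $\nu=\al_2$ and let $\mu$ be the other white node. The roots $\hat\mu$ and $\hat\mu+\hat\nu$ are $2\dt$ and $\ve_1+\ve_2$ in $G(3)$, and $\ve_2+\ve_3$ and $\ve_1$ in $F(4)$. Their $\fsl(2)$-subalgebras commute with each other and with $\fl$. Write them as $S^2A$ and $S^2B$, where $A$ and $B$ are planes with weight bases $a_\pm$ and $b_\pm$. The root systems show that $V_\mu^\pm$ and $V_\nu^\pm$ lie in submodules $M\tp A\tp S^2B$ and $N\tp A\tp B$ of $\g$, where $M$ and $N$ are irreducible $\fl$-modules. Omitting tensor signs, we have
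$$
V_\mu^\pm=Ma_\pm b_+b_-,\qquad V_\nu^\pm=Na_\mp b_\pm .
$$
By Schur's lemma, $\fk$ contains $Mub_+b_-$ and $Nw$, where
$$
u=a_++sa_-,\qquad w=a_-b_++ta_+b_-=a_-p+tub_-,\qquad p=b_+-stb_-,
$$
for some $s,t\ne0$. From (\ref{roots}) we obtain
$$
[Ma_+b_+b_-,Ma_+b_+b_-]=[Na_+b_+,Na_+b_-]=\C a_+^2,\qquad [Na_+b_+,Na_-b_+]=\C b_+^2 .
$$
By $SL(A)\times SL(B)$-invariance, we may replace $a_+$ by $u$ in any of these identities and, independently, $b_+$ by $p$.

The first identity gives $u^2\in\fk$. Hence $Nup=[u^2,Nw]\subset\fk$, and the bracket $[Nup,Nw]$ gives $p^2\in\fk$. The element $p^2$ acts on $S^2B$ as a regular nilpotent with image $pB$, and $b_+b_-\notin pB$. Therefore $Mu\,S^2B\subset\fk$.

It follows that $\gr\fk$ contains $Ma_-b_+^2$, and so the root space of $\mu+\nu+\tilde\nu$. Since $\mu+\nu$ is a root and $\m_-\subset\gr\fk$, formula (\ref{roots}) gives $e_\mu,e_\nu\in\gr\fk$. Thus $\gr\fk=\g$.
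\end{proof}

In both diagrams $\mu$ is free, and $\chi_\nu=1$ because $V_\nu^+$ is an odd symplectic plane. So ii) does not follow from i). The next lemma is the reason why no further rule is needed.

\begin{lemma}\label{nores}
For an admissible datum, no weight of degree greater than $2$ listed in Theorem \ref{serre} lies in $\Gamma$.
\end{lemma}
\begin{proof}
Let $\nu\in\Gamma$ be such a weight. It has a coordinate equal to $1$, so it is not a multiple of a single $\hat\al$. Hence its support contains at least two $\tau$-orbits. The coordinate of $\nu$ at a $\tau$-fixed node is even, and its coordinates on a two-point orbit are equal. This excludes a).

In b) the orbits are $\{\al_2\}$ and $\{\al_1,\al_3\}$, and $\hat\al_2=2\al_2$. Then $V^+_{\al_2}$ is an odd line, so $\chi_{\al_2}=-1$, while $2\al_2\notin\Rm$. This violates i).

In c) the orbits are $\{\al_2\}$ and $\{\al_1,\al_4\}$, and $\al_3$ is black. The root $\tilde\al_4$ lies in $\al_1+\Z\al_3$ and has connected support, so it equals $\al_1$. Then $\tilde\al_1=\al_4$, which is impossible because $\al_4+\al_3$ is a root.

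In d) the orbits are $\{\al_1\}$ and $\{\al_2\}$. In e), $\vt$ preserves the ideal $\fsl(2)$ of the even part of $\g$, so $\theta(\dt)=\pm\dt$ and $\{\al_1,\al_4\}$ is not an orbit. The orbits are thus $\{\al_2\}$ and $\{\al_3\}$. In both cases the other nodes are black, contrary to ii).
\end{proof}

\subsection{General linear and ortho-symplectic $\g$}
\label{Sec_matrix}

Here we make condition i) explicit for matrix superalgebras. Let $\g^{(\al)}$ be the subalgebra supported on $\al$, $\tau(\al)$ and the adjacent black components. The weights of a natural module are denoted by $\zt_i$.

\begin{propn}
Let $\g$ be general linear or ortho-symplectic. A white node $\al=\tau(\al)$ violates i) if and only if $\g^{(\al)}$ is $\fsl(3)$, $\fsl(1|1)$ or $\fsl(2|2)$.
\end{propn}
\begin{proof}
We work inside $\g^{(\al)}$. Since $\hat\al\perp\Pi_\fl$, the number $(\hat\al,\zt_i)$ is constant along each black chain of roots $\zt_i-\zt_{i+1}$.

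If $\g^{(\al)}$ is special linear, then $\hat\al=\zt_1+\zt_a-\zt_{a+1}-\zt_{a+b}$, where $a$ and $b$ are the sizes of the two blocks. So $a,b\leqslant2$ and the $k\leqslant2$ black nodes are even. The module $V_\al^+$ is a tensor product of $k$ symplectic planes, placed in parity $|\al|$. Hence $\chi_\al=(-1)^{k+|\al|}$, while $\hat\al\notin\Rm$. This gives the three algebras.

If $\g^{(\al)}$ is ortho-symplectic, grade its natural module so that the form is supersymmetric. The node $\al$ corresponds to an isotropic subspace $W$ with weights $\zt_1,\dots,\zt_a$. There are two cases.

In the first, $V_\al^+=W\tp(W^\perp/W)$ and $\hat\al=\zt_1+\zt_a$. So $a\leqslant2$ and $W$ has pure parity. We have $\chi_\al=-1$ only if $W$ is an odd line or an even plane. Then the degree two part $\Lambda^2W$ of $\g^{(\al)}$ is a line, and $\al$ is free.

In the second, $W$ is Lagrangian and $V_\al^+=\Lambda^2W$. Now $\hat\al$ is a sum of four weights of $W$. So $W$ has pure parity and all its weights occur equally often in this sum. This leaves the even orthogonal modules $\C$, $S^2\C^2$ and $\Lambda^2\C^4$, for which $\chi_\al=1$.
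\end{proof}

In a non-degenerate diagram, these three sub-diagrams are forbidden by the four selection rules of \cite[\S2.3]{AMS2}. The first rule excludes $\fsl(3)$, and the second excludes $\fsl(1|1)$ with any neighbour. The third excludes $\fsl(2|2)$ with a $\tau$-fixed neighbour at one end, and the fourth covers its other extensions. Thus every non-degenerate graded Satake diagram with $c_\al=c_{\tau(\al)}$ is admissible.

The free two-point orbits in the lists of \cite[\S3]{AMS2} can be read off from $\hat\al$. For general linear $\g$, only the innermost pair can be free, and it is free exactly when no white node is fixed by $\tau$. For a flipped ortho-symplectic tail $\{\al_{n-1},\al_n\}$, we have $\hat\al_n=2\zt_{n-1}$ if the tail has no black neighbour, and $\hat\al_n=\zt_{n-2}+\zt_{n-1}$ otherwise. The tail is free exactly when it is odd in the first case and even in the second.

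\section{Quantum super-symmetric pairs}
\label{Sec_q}

In this section we quantize $\vt$ and $\fk$, and construct an element that implements the quantized automorphism on the quantized subalgebra.

\subsection{The quantum supergroup}

Put $q=e^\hbar$ and $\omega=q-q^{-1}$. Let $U=U^-U^0U^+$ be the standard quantum supergroup over $\C(\!(\hbar)\!)$. It has generators $E_\al,F_\al$, $\al\in\Pi$, of weights $\pm\al$, and group-like generators $t_\mu=q^{h_\mu}$, $\mu\in\h^*$, with
\begin{gather*}
[E_\al,F_\bt]=\dt_{\al\bt}(t_\al-t_{-\al})/\omega,\\
\Delta E_\al=E_\al\tp1+t_\al\tp E_\al,\qquad \Delta F_\al=F_\al\tp t_{-\al}+1\tp F_\al .
\end{gather*}
The algebras $U^\pm$ are the quotients of the free algebras by the radical of the Hopf pairing. Define operators $\ell_\al,r_\al$ on $U^+$ by $\ell_\al E_\bt=r_\al E_\bt=\dt_{\al\bt}$ and
\begin{align*}
\ell_\al(xy)&=\ell_\al(x)y+(-1)^{|\al||\mu|}q^{(\al,\mu)}x\,\ell_\al(y),\\
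r_\al(xy)&=x\,r_\al(y)+(-1)^{|\al||\nu|}q^{(\al,\nu)}r_\al(x)y,
\end{align*}
for $x\in U^+_\mu$, $y\in U^+_\nu$. Up to non-zero scalars and Cartan factors, $\ell_\al x$ and $r_\al x$ are the coefficients of $E_\al$ in the first and second legs of $\Delta x$. One has $\ell_\al r_\bt=r_\bt\ell_\al$ and
\begin{equation}\label{comm}
\omega[x,F_\al]=r_\al(x)\,t_\al-(-1)^{|\al|(|x|+1)}t_{-\al}\,\ell_\al(x).
\end{equation}
We use the following standard facts, see \cite{KT,Y}. PBW bases of $U^\pm$ for all Dynkin diagrams can be found in \cite{AA}.
\begin{itemize}
\item[(U1)] The rules $\langle1,1\rangle=1$, $\langle x,F_\al y\rangle=\langle\ell_\al x,y\rangle$ and $\langle x,yF_\al\rangle=\langle r_\al x,y\rangle$ define a perfect pairing of $U^+_\nu$ with $U^-_{-\nu}$. In particular, an element of $U^+$ of non-zero weight is determined by its images under the $\ell_\al$.
\item[(U2)] Call an element \emph{regular} if it lies in the $\C[[\hbar]]$-algebra generated by $E_\al$, $F_\al$ and the elements of $U^0$ without a pole at $\hbar=0$. This algebra inherits the triangular decomposition, and its quotient by $\hbar$ is $U(\g)$. We call the image $\bar u$ of a regular element $u$ its \emph{limit}, and $u$ a \emph{lift} of $\bar u$.
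\item[(U3)] The Shapovalov determinants of $U$ and $U(\g)$ are not identically zero. Consequently, no non-zero element of either algebra kills all irreducible highest weight modules, or all irreducible lowest weight modules.
\end{itemize}
By (U2) and Nakayama's lemma, the ideal of relations of $U^-$ is generated in the weights opposite to those of Theorem \ref{serre}.

Let $H$ be generated by $E_\gm,F_\gm$ for black $\gm$ and by $t_\mu$ for $\mu=\theta(\mu)$. Put $L=HU^0$, $U_\fl^+=H\cap U^+$ and $H^+=H\cap U^+U^0$. With $\mathsf s$ the antipode, the two adjoint actions are $\ad(h)x=h_{(1)}x\,\mathsf s(h_{(2)})$ and $\ad'(h)x=\mathsf s(h_{(1)})xh_{(2)}$. For white $\al$ set
$$
\Vb_\al^+=\ad(H)E_\al\subset U^+,\qquad \Vb_\al^-=\ad'(H)F_\al\subset U^- .
$$
Directly from the definitions, for $x\in\Vb_\al^+$ and $y\in\Vb_\al^-$,
\begin{equation}\label{cop}
\Delta x\in x\tp1+H^+t_\al\tp\Vb_\al^+,\qquad \Delta y\in1\tp y+\Vb_\al^-\tp Ht_{-\al}.
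\end{equation}
Let $\Mb$ be the algebra generated by $\Vb=\bigoplus_\al\Vb_\al^+$.

\begin{lemma}\label{hor}
Multiplication $\Mb\tp U_\fl^+\to U^+$ is bijective, and $\Mb$ has the character of $U(\m_+)$. The $H$-module $\Vb_\al^\pm$ is irreducible, and its lattice of regular elements has limit $V_\al^\pm$.
\end{lemma}
\begin{proof}
Surjectivity follows by moving black generators to the right. Suppose that $\sum x_iu_i=0$, with $x_i\in\Mb$ and linearly independent weight vectors $u_i\in U_\fl^+$. By (\ref{cop}), the part of the coproduct with second leg of degree zero gives $\sum(x_i\tp1)\Delta u_i=0$. The second legs of maximal height show that the corresponding $x_i$ vanish. This proves injectivity, and (U2) then gives the character.

In particular, $\dim\Vb_\al^+=\dim V_\al^+$. The limit of $\Vb_\al^+$ contains $V_\al^+$ and so equals it. A proper non-zero submodule would have a proper non-zero limit. The case of $\Vb_\al^-$ is symmetric.
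\end{proof}

\subsection{Quantization of $\vt$}

In this subsection $\vec c$ is arbitrary. For each white $\al$, choose a lift $X_\al\in\Vb^+_{\tau(\al)}$ of $\vt^{-1}(f_\al)$ of weight $\tilde\al$.

\begin{propn}\label{phi}
There is an automorphism $\phi$ of the algebra $U$, identical on $H$, with $\phi(t_\mu)=t_{\theta(\mu)}$ and $\phi(F_\al)=X_\al t_{-\al}$ for white $\al$. It preserves regularity and has limit $\vt^{-1}$. Moreover, $\phi^{-1}(F_\al)=X'_\al t_\al$, where $X'_\al\in U^+_{\tilde\al}$ lifts $\vt(f_\al)$, and $r_\gm X_\al=\ell_\gm X'_\al=0$ for black $\gm$.
\end{propn}
\begin{proof}
Let $Y_\al\in\Vb^-_{\tau(\al)}$ be a lift of $\vt^{-1}(e_\al)$ of weight $-\tilde\al$. For black $\gm$ we have $\ad(E_\gm)X_\al=\ad'(F_\gm)Y_\al=0$. Since $(\hat\al,\gm)=0$, this means
$[E_\gm,X_\al t_{-\al}]=[t_\al Y_\al,F_\gm]=0$.
For white $\al,\bt$, the equality $(\al,\tilde\bt)=(\tilde\al,\bt)$ gives
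$$
[t_\al Y_\al,X_\bt t_{-\bt}]=q^{(\al,\tilde\bt-\tilde\al)}[Y_\al,X_\bt]\,t_{\al-\bt}.
$$
Apply the cross relation of the quantum double,
$$
(y_{(1)},x_{(1)})\,y_{(2)}x_{(2)}=x_{(1)}y_{(1)}\,(y_{(2)},x_{(2)}),
$$
to $x=X_\bt$ and $y=Y_\al$; here the parentheses denote the Hopf pairing and Koszul signs are understood. By (\ref{cop}) and a comparison of weights, the only terms besides $[Y_\al,X_\bt]$ are multiples of $t_{\pm\tilde\al}$, and they occur only if $\al=\bt$. Applying the counit, we find
$$
[Y_\al,X_\bt]=\dt_{\al\bt}\,\kappa_\al(t_{-\tilde\al}-t_{\tilde\al})/\omega .
$$
The limit shows that $\kappa_\al\equiv1$ modulo $\hbar$, so we may rescale $Y_\al$ to make $\kappa_\al=1$.

Setting $\phi(E_\al)=t_\al Y_\al$, we obtain a homomorphism $\phi\colon\tilde U\to U$, where $\tilde U$ is the algebra without Serre relations. It reverses the degree, and it is onto because the $\Vb_\al^\pm$ are irreducible.

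Denote components of degree $d$ by the subscript $(d)$, and put $N_\pm=\sum_{d>0}U_{(\pm d)}U_{(\mp d)}$. The two triangular decompositions give $U_{(0)}=L\oplus N_\pm$. A graded ideal $J\subset U$ with $J_{(0)}\subset N_-$ maps each irreducible highest weight module to a proper submodule, so $J=0$ by (U3). The same holds for $N_+$, by using lowest weight modules.

Let $I$ be the kernel of the canonical map $\tilde U\to U$. By triangular decomposition, $I_{(0)}$ is spanned by elements of $\sum_{d>0}\tilde U_{(-d)}\tilde U_{(d)}$ and by relations involving only black and Cartan generators. The latter are killed by $\phi$. So $\phi(I)_{(0)}\subset N_+$, whence $\phi(I)=0$ and $\phi$ descends to $U$. It is bijective on $L$ and maps $N_-$ to $N_+$. Therefore $(\ker\phi)_{(0)}\subset N_-$, and $\phi$ is injective.

Finally, let $\bt=\tau(\al)$. By Lemma \ref{hor} and Nakayama's lemma, $F_\al=\ad'(h)Y_\bt$ for a regular weight vector $h\in U_\fl^+$. Since $t_{\hat\al}$ commutes with $H$,
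$$
\phi^{-1}(F_\al)=t_{\hat\al}\,u,\qquad u=\ad'(h)(t_{-\bt}E_\bt)\in t_{-\tilde\al}U^+_{\tilde\al}.
$$
This has the stated form and limit. The coproduct of $t_{-\bt}E_\bt$ has the same shape as that of $F_\bt$. So, as in (\ref{cop}), all first legs of $\Delta u-1\tp u$ have degree $1$. Thus $\ell_\gm X'_\al=0$, while $r_\gm X_\al=0$ follows from (\ref{cop}).
\end{proof}

Put $\psi=\phi^{-1}$. For white $\al$ set $A_\al=\phi(F_\al)$ and $A'_\al=\psi(F_\al)$, and for black $\al$ set $A_\al=A'_\al=0$. Let $\Bc$ be the algebra generated by $H$ and the elements $B_\al=F_\al+A_\al$, $\al\in\Pi$. Then $\psi(B_\al)=F_\al+A'_\al$. By (\ref{cop}) and the inclusion $t_{\tau(\al)-\al}\in H$,
\begin{equation}\label{coid}
\Delta B_\al\in B_\al\tp t_{-\al}+1\tp F_\al+H\tp U^+U^0 .
\end{equation}
Thus $\Bc$ is a right coideal subalgebra. Define $P_\al,Q_\al\in U^+$ by
$$
\omega A_\al=-(-1)^{|\al|}t_{-\al}P_\al,\qquad \omega A'_\al=-Q_\al t_\al .
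$$

\begin{lemma}\label{compat}
For all $\al,\bt\in\Pi$ one has $r_\bt P_\al=\ell_\al Q_\bt\in U_\fl^+$. This element is zero unless $\al$ is white and $\bt=\tau(\al)$.
\end{lemma}
\begin{proof}
If a node is black, both sides vanish by Proposition \ref{phi}. If both are white and $\bt\ne\tau(\al)$, both sides vanish by weight. Let $\bt=\tau(\al)$. Both sides have degree zero, so they lie in $U_\fl^+$ and are fixed by $\psi$. Using $(\tilde\al,\tilde\bt)=(\al,\bt)$, we compute
$$
\psi\bigl([P_\al,F_\bt]\bigr)=(-1)^{|\al|}[t_{-\tilde\al}F_\al,Q_\bt t_\bt]=-(-1)^{|\al|(|\bt|+1)}t_{-\tilde\al}[Q_\bt,F_\al]\,t_\bt .
$$
Expand the outer expressions by (\ref{comm}), and compare the terms whose Cartan factor $t_\mu$ has $\deg\mu=-1$. The result is $r_\bt(P_\al)t_{-\tilde\bt}=\ell_\al(Q_\bt)t_{-\tilde\bt}$.
\end{proof}

\subsection{Quadratic invariants}

The next lemma is the quantum form of the selection rule.

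\begin{lemma}\label{quad}
Assume condition i) of Definition \ref{adm}. The lifts $X_\al$ can be chosen so that each orbit $O=\{\al,\tau(\al)\}$ has an element $Z_O\in U^+_{\hat\al}$ with $\ell_\bt Z_O=P_\bt$ for $\bt\in O$ and $\ell_\bt Z_O=0$ for $\bt\in\Pi\setminus O$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the space of elements of $\Mb$ of weight $\hat\al$ that commute with $H$, and let $Z\in\mathcal Z$. For $\bt\notin O$ we have $\ell_\bt Z=0$, by (\ref{comm}) if $\bt$ is black and by weight if $\bt$ is white. For $\bt\in O$, the operator $\ell_\bt$ takes scalar values on $\Vb$, by (\ref{cop}). Hence $\ell_\bt Z$ is a vector of weight $\tilde\bt$ in $\Vb$, that is, a multiple of $P_\bt$. By (U1), the map $Z\mapsto(\ell_\bt Z)_{\bt\in O}$ embeds $\mathcal Z$ in a space of dimension $\#O$. So any lifts will do if $\dim\mathcal Z\geqslant\#O$.

We now produce invariants. Write (\ref{cop}) as $\Delta x=x\tp1+x_{(-1)}\tp x_{(0)}$. This coaction and the adjoint action make $\Vb$ a Yetter--Drinfeld module over $L$. Its braiding $\mathsf c(x\tp y)=\ad(x_{(-1)})y\tp x_{(0)}$ is $L$-linear and regular, and its limit is the graded flip. By Hensel's lemma, the regular lattice of $\Vb\tp\Vb$ splits according to the eigenvalues $\pm1$ of that limit. This gives a decomposition $\Vb\tp\Vb=\mathbf\Sigma\oplus\mathbf\Lambda$ of $L$-modules with limits $S^2\m_1$ and $\Lambda^2\m_1$, and $1+\mathsf c$ is invertible on $\mathbf\Sigma$.

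Let $\mathsf m\colon\Vb\tp\Vb\to\Mb_{(2)}$ be the multiplication. Let $\pi\colon U^+U^0=\Mb\tp U_\fl^+U^0\to\Mb$ apply the counit to the second factor. The component of bidegree $(1,1)$ of $(\pi\tp\id)\Delta\mathsf m$ is $1+\mathsf c$. Hence
$$
\ker\mathsf m\subset\mathbf\Lambda,\qquad \Mb_{(2)}=\mathsf m(\mathbf\Sigma)\oplus\mathsf m(\mathbf\Lambda).
$$
By Lemma \ref{hor}, $\mathsf m(\mathbf\Lambda)$ has the character of $\m_2$. If $\al$ is free, this module has the weight $\hat\al$ but no weight $\hat\al\pm\gm$ with $\gm$ black. It then contains a non-zero element of $\mathcal Z$.

Next, the irreducible $H$-modules $\Vb^+_{\tau(\al)}$ and $(\Vb_\al^+)^*$ have the same highest weight. So $\Vb_\al^+\tp\Vb^+_{\tau(\al)}$ contains an invariant $\Omega$ of weight $\hat\al$. Scale it to be regular with non-zero limit; this limit is a non-degenerate tensor. If $\#O=2$, or if $\#O=1$ and $\chi_\al=1$, the limit is not super-skew. Then $\mathsf m(\Omega)$ is an element of $\mathcal Z$ outside $\mathsf m(\mathbf\Lambda)$.

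Under i), this proves $\dim\mathcal Z\geqslant\#O$ except when $O$ is a non-free pair. In that case put $Z=s\,\mathsf m(\Omega)$ with $s\in\C^\times$. For $\bt\in O$, the limit of $\ell_\bt Z$ is a contraction of a non-degenerate tensor, so it is non-zero. Set $Z_O=\omega Z$ and \emph{define} $X_\bt$ by $P_\bt=\ell_\bt Z_O$. These are lifts for some mixture parameters $c'_\bt$, $\bt\in O$, and we choose $s$ so that $c'_\al=c_\al$.

Lemma \ref{compat}, applied with these parameters, gives $\ell_\mu r_\bt Z_O=\ell_\mu Q_\bt$ for all $\mu\in\Pi$. Hence $r_\bt Z_O=Q_\bt$, and (\ref{comm}) gives $\omega[Z,F_\bt]=A_\bt-A'_\bt$. So $A_\bt$ and $A'_\bt$ have the same limit, which means that $c'_\al/c'_{\tau(\al)}=1$. Therefore $c'_{\tau(\al)}=c_\al=c_{\tau(\al)}$, as required.
\end{proof}

\subsection{The intertwiner}

From here to the end of Section \ref{Sec_RE}, the datum is admissible and the lifts are chosen as in Lemma \ref{quad}.

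\begin{propn}\label{ups}
There is a formal sum $\Up=\sum_{\nu\in\Gamma}\Up_\nu$, with $\Up_0=1$ and regular $\Up_\nu\in U^+_\nu$, such that
\begin{equation}\label{int}
b\,\Up=\Up\,\psi(b)\qquad\text{for all }b\in\Bc .
\end{equation}
\end{propn}
\begin{proof}
Put $\Up_\nu=0$ for $\nu\notin\Gamma$. For $b=B_\al$, equation (\ref{int}) reads
\begin{equation}\label{rec0}
[\Up_\nu,F_\al]=A_\al\Up_{\nu-\hat\al}-\Up_{\nu-\hat\al}A'_\al .
\end{equation}
By (\ref{comm}), this is equivalent to
\begin{equation}\label{rec}
\ell_\al\Up_\nu=P_\al\Up_{\nu-\hat\al},\qquad r_\al\Up_\nu=\Up_{\nu-\hat\al}Q_\al .
\end{equation}
For black $\al$ the right-hand sides are zero. We construct regular solutions commuting with $H$ by induction on the degree of $\nu\in\Gamma\setminus\{0\}$.

Denote the right-hand sides of (\ref{rec}) by $a_\al$ and $b_\al$. Expand $r_\bt a_\al-\ell_\al b_\bt$ by the Leibniz rules and the induction hypothesis. The two terms $P_\al\Up_{\nu-\hat\al-\hat\bt}Q_\bt$ cancel. By Lemma \ref{compat}, nothing else remains unless $\bt=\tau(\al)$. In that case, with $\mu=\nu-\hat\al$, the remainder is
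$$
q^{(\bt,\mu)}r_\bt(P_\al)\Up_\mu-q^{(\al,\mu)}\Up_\mu\,\ell_\al(Q_\bt).
$$
It vanishes by the same lemma, since $(\al-\bt,\mu)=0$ and $\Up_\mu$ commutes with $U_\fl^+$. Thus $r_\bt a_\al=\ell_\al b_\bt$ for all $\al,\bt\in\Pi$.

Define a functional $\xi$ on words of weight $-\nu$ in the free algebra on the $F_\al$ by $\xi(F_\al y)=\langle a_\al,y\rangle$. The identity just proved gives $\xi(yF_\bt)=\langle b_\bt,y\rangle$. So $\xi$ kills $F_\al y$ and $yF_\bt$ whenever $y$ is a relation of $U^-$. If $\deg\nu>2$, such elements span all relations of weight $-\nu$, by Lemma \ref{nores}. Then $\xi=\langle\Up_\nu,\cdot\,\rangle$ for some $\Up_\nu\in U^+_\nu$, by (U1). If $\deg\nu=2$, the same holds with $\Up_\nu=Z_O$ from Lemma \ref{quad}. In both cases (\ref{rec}) follows.

The element $\Up_\nu$ commutes with $H\cap U^0$ and with $F_\gm$ for black $\gm$. For such $\gm$, the generator $E_\gm$ commutes with $A_\al$, with $A'_\al$, and with the components of lower degree. The Jacobi identity and (\ref{rec0}) now show that $[E_\gm,\Up_\nu]$ commutes with all $F_\al$. So it is zero, by (\ref{comm}) and (U1).

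Finally, the right-hand side of (\ref{rec0}) is regular. If $\Up_\nu$ had a pole, its leading coefficient would be a non-zero element of $U(\n_+)_\nu$ commuting with $\n_-$. It would kill all highest weight modules, contrary to (U3).
\end{proof}

\section{Proper pairs and K-matrices}
\label{Sec_main}

In this section we draw three consequences from (\ref{int}) and collect the results.

\subsection{The classical limit}

\begin{propn}\label{iwa}
There is an even $z\in\m_+$ such that $\bar\Up=e^z$ and $\fk$ is the fixed point subalgebra of $\sigma=e^{\ad z}\circ\vt$. Moreover, $\g=\fk\oplus\fa\oplus\m_+$.
\end{propn}
\begin{proof}
The algebra $\fk$ is generated by $\fk_0$ and the elements $\bar B_\al=f_\al+\vt^{-1}(f_\al)$ with $\al$ white. So the limit of (\ref{int}) gives $k\bar\Up=\bar\Up\vt(k)$ for all $k\in\fk$.

The difference $D=\Delta\bar\Up-\bar\Up\tp\bar\Up$ satisfies $\Delta(k)D=D\Delta(\vt k)$. If $D\ne0$, its lowest degree component commutes with all $\Delta f_\al$. Within that component, the part whose first leg has minimal height commutes with all $f_\al\tp1$. This height is positive by the counit axiom, so the part vanishes by (U3), a contradiction. Hence $\bar\Up$ is group-like, and $z=\log\bar\Up$ lies in $\m_+$. Thus $\fk\subset\g^\sigma$.

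Suppose that $\sigma$ fixes $a+x$, where $a\in\fa$ and $x\in\m_+$. Then
$$
-a+\vt x=e^{-\ad z}(a+x)\in a+\m_+ .
$$
Since $\vt x\in\m_-$, we get $a=x=0$. Both assertions now follow from (\ref{sum}).
\end{proof}

\subsection{Flatness of the coideal subalgebra}

Fix a set of words $w$ in the alphabet $\Pi$ such that the limits of the monomials $F_w$ form a basis of $U(\n_-)$. Let $B_w$ be the corresponding monomials in the $B_\al$.

\begin{propn}\label{flat}
The $B_w$ form a basis of $\Bc$ as a right $H^+$-module. The limits of the regular elements of $\Bc$ form exactly $U(\fk)$.
\end{propn}
\begin{proof}
Let $\mathcal U_\pm$ be the span of the spaces $U^-U_\nu^+t_\mu$ with $(1-\theta)(\pm\mu-\nu)\in\Gamma$. By (\ref{comm}), these are subalgebras. Checking generators, we find $\Bc\subset\mathcal U_-$ and $\psi(\Bc)\subset\mathcal U_+$. If $(\mu,\nu)$ satisfies both conditions, then $-2(1-\theta)\nu\in\Gamma$. This forces $\deg\nu=0$ and then $\theta(\mu)=\mu$. Thus $\mathcal U_+\cap\mathcal U_-=U^-H^+$.

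By (\ref{int}), a non-zero $b\in\Bc$ and $\psi(b)$ have the same lowest degree component. That component therefore has the form $\sum F_wh_w$ with $h_w\in H^+$, and its degree is at most zero. The lowest component of $B_w$ is $F_w$, so subtracting $\sum B_wh_w$ from $b$ raises the lowest degree. After finitely many steps we reach zero. Linear independence also follows by taking lowest components.

Suppose that $\sum B_wh_w$ is regular. In the triangular decomposition, $B_w-F_w$ involves only shorter words in the $F_\al$. By descending induction on the length of $w$, all $h_w$ are regular. So the limit lies in $U(\fk)$. Conversely, every generator of $\fk$ is such a limit.
\end{proof}

\subsection{The reflection equation}
\label{Sec_RE}

All modules below are weight modules with weights in $\h^*$. We use the standard braiding $S_{V,W}\colon V\tp W\to W\tp V$ in the form
$$
S_{V,W}=\mathsf P\circ q^{(\cdot,\cdot)}\circ\sum_\nu\Xi_\nu,\qquad \Xi_\nu\in U^-_{-\nu}\tp U_\nu^+,\quad \Xi_0=1\tp1 .
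$$
Here $\mathsf P$ is the graded flip, and $q^{(\cdot,\cdot)}$ multiplies a tensor of weights $\la,\mu$ by $q^{(\la,\mu)}$. The braiding is defined whenever one of the modules is finite dimensional.

Let $V^\psi$ be $V$ with $u\in U$ acting as $\psi(u)$. By (\ref{int}), the element $\Kc=\Up^{-1}$ defines a $\Bc$-linear map $V\to V^\psi$ for every finite dimensional or highest weight module $V$. Write $\Kc_1=\Kc\tp1$.

\begin{propn}\label{RE}
For all finite dimensional $V$ and $W$,
\begin{equation}\label{re}
S_{W^\psi,V^\psi}\,\Kc_1\,S_{V^\psi,W}\,\Kc_1=\Kc_1\,S_{W^\psi,V}\,\Kc_1\,S_{V,W}.
\end{equation}
\end{propn}
\begin{proof}
First let $W$ be any highest weight module, with highest vector $w$ of weight $\la$. Both sides are $\Bc$-linear, because $\Delta\Bc\subset\Bc\tp U$. By (\ref{coid}) and induction on the depth of weights in $W$, the subspace $V\tp w$ generates $V\tp W$ over $\Bc$. So it suffices to compare the two sides on this subspace.

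Put $T_V=S_{W^\psi,V}\Kc_1S_{V,W}$, so that (\ref{re}) reads $T_{V^\psi}\Kc_1=\Kc_1T_V$. We have $S_{V,W}(v\tp w)=\mathsf P(t_\la v\tp w)$ and $\Kc w=w$. If $\deg\nu>0$, then $\psi(U^-_{-\nu})$ has positive degree and kills $w$. Hence only the terms $y_i\tp x_i$ of $\Xi_{\nu_i}$ with $\nu_i\in\Z\Pi_\fl$ contribute to the second braiding. The vector $y_iw$ has weight $\theta(\la)-\nu_i$ in $W^\psi$. Therefore
$$
T_V(v\tp w)=\sum_i\pm\,t_{\theta(\la)-\nu_i}\,x_i\,t_\la\,v\tp y_iw,
$$
with signs depending only on parities. Since $\la+\theta(\la)$ is $\theta$-fixed, the operators applied to $v$ lie in $H$. They are independent of $V$, fixed by $\psi$, and commute with the even element $\Kc$. This proves (\ref{re}) for highest weight $W$.

Now expand the difference of the two sides in a weight basis of $V$. Its entries are finite sums of expressions $u\Kc u'$, where $u,u'\in U$ do not depend on $W$. Each weight component of an entry is an element of $U$ that kills all highest weight modules. It is zero by (U3), so (\ref{re}) holds for every finite dimensional $W$.
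\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\g$ be $\gl(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $G(3)$ or $F(4)$, with connected Dynkin diagram and any Borel subalgebra. Let $(\g,\fl,\tau)$ be a super-symmetric triple other than the two degenerate ones, and let $\vec c$ be any vector of non-zero mixture parameters. The following are equivalent:
\begin{itemize}
\item[1)] the subalgebra $\fk$ is proper;
\item[2)] the datum $(\Pi_\fl,\tau,\vec c)$ is admissible in the sense of Definition \ref{adm};
\item[3)] $\g=\fk\oplus\fa\oplus\m_+$.
\end{itemize}
When they hold, $\fk$ is the fixed point subalgebra of an automorphism of $\g$, the right coideal subalgebra $\Bc$ is a flat quantization of $U(\fk)$ in the sense of Proposition \ref{flat}, and the $\Bc$-intertwiner $\Kc$ solves the reflection equation (\ref{re}) in all finite dimensional weight modules.
\end{thm}
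\begin{proof}
Propositions \ref{nec1} and \ref{nec2} give 1)$\Rightarrow$2), and Proposition \ref{iwa} gives 2)$\Rightarrow$3). The implication 3)$\Rightarrow$1) holds because $0\ne\m_+\subset[\g,\g]$. The remaining assertions are Propositions \ref{iwa}, \ref{flat} and \ref{RE}.
\end{proof}

For matrix superalgebras the twist by $\psi$ can be absorbed into the K-matrix. Let $V$ be the natural module. For the graded Satake diagrams of \cite{AMS2}, the involution $\theta$ permutes the weights $\pm\zt_i$, after a triality in the case of $\mathfrak{so}(8)$. We use this extension of $\theta$ to $\h^*$. Put $V'=V$ if $\theta$ preserves the weights of $V$, as it always does for ortho-symplectic $\g$, and $V'=V^*$ otherwise.

\begin{corollary}\label{matrixK}
For every non-degenerate graded Satake diagram of a general linear or ortho-symplectic $\g$, and every $\vec c$ with proper $\fk$, there is an even invertible $\Bc$-linear map $K\colon V\to V'$ such that
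$$
S_{V',V'}\,K_1\,S_{V',V}\,K_1=K_1\,S_{V',V}\,K_1\,S_{V,V}.
$$
For $V'=V$ this is the untwisted reflection equation $SK_1SK_1=K_1SK_1S$. The map $K$ has an invertible limit $\bar K$, and $\fk=\{x\in\g: x\bar K=\bar Kx\}$.
\end{corollary}
\begin{proof}
The module $V^\psi$ is irreducible and has the same weights as $V'$. The parities also agree, because $\theta$ is an isometry. So there is an even isomorphism $g\colon V^\psi\to V'$. By (\ref{re}) and naturality of the braiding, $K=g\Kc$ satisfies the equation.

Scale $g$ to be regular with non-zero limit. From $gu=\phi(u)g$ we get $\bar g\,\vt(x)=x\,\bar g$ for $x\in\g$, so $\bar g$ is invertible by Schur's lemma. Then $\bar K=\bar ge^{-z}$, and $\bar K^{-1}x\bar K$ acts on $V$ as $\sigma(x)$. Since the natural module is faithful, the stabilizer of $\bar K$ is $\g^\sigma=\fk$.
\end{proof}

By Section \ref{Sec_matrix}, the corollary applies to every non-degenerate graded Satake diagram with $c_\al=c_{\tau(\al)}$, and this equality can be dropped precisely on the free pairs listed there. This confirms the expectation of \cite{AMS1} for all these diagrams, in every polarization. That paper uses the mirror convention, with left coideals and $K$ in the second tensor factor.

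\end{document}
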